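\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\pref}{\succsim}
\newcommand{\sd}{\mathit{SD}}
\newcommand{\eps}{\varepsilon}

\title{Reconciling Efficiency and Strategyproofness in\\ Random Assignment via Small Fees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In randomized voting with ties, no anonymous rule is both efficient and weakly strategyproof with respect to stochastic dominance. Whether the same conflict arises in the assignment of objects is a long-standing question. We show that it does not arise in any market that has more agents than objects and in which every object is better than none. For such markets, we construct a mechanism on all weak preferences that is anonymous, neutral, efficient, and weakly strategyproof. It is also weakly envy-free, and its envy can be made arbitrarily small. More generally, it suffices that all agents rank some fixed set of objects above the remaining ones. The mechanism adds small, budget-balanced fees, paid in probability, to the extended probabilistic serial rule. With at least three agents and three objects, we obtain a dichotomy: efficiency and weak strategyproofness are compatible with arbitrarily small envy if and only if there are more agents than objects. For unrestricted markets with at least as many objects as agents, compatibility with anonymity alone remains open.
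\end{abstract}

\section{Introduction}

When dormitory rooms, school seats, or apartments are handed out without money, fairness calls for a lottery. The lottery should leave no room for an improvement that all agents agree on, and no agent should profit from misreporting. If only rankings are known, both requirements are naturally expressed through stochastic dominance. The resulting axioms are known as $\sd$-efficiency and weak $\sd$-strategyproofness. We call them \emph{efficiency} and \emph{strategyproofness}.

For strict rankings, the probabilistic serial rule of Bogomolnaia and Moulin~\cite{BM01} is anonymous, neutral, efficient, and strategyproof. Ties change the picture. Katta and Sethuraman~\cite{KS06} extended the rule to weak preferences and found that the extension can be manipulated, as can every efficient and envy-free mechanism. Aziz, Luo, and Rizkallah~\cite{ALR17} showed that every efficient extension can be manipulated, and asked whether any anonymous mechanism is efficient and strategyproof. In voting, Brandl, Brandt, Eberl, and Geist~\cite{BBEG18} proved that no anonymous and neutral rule satisfies the two axioms, and they proposed to carry this impossibility over to assignment.

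We show that the impossibility does not carry over to markets in which objects are scarce. If there is even one more agent than there are objects, and every object is better than none, then the four axioms are compatible on the domain of all weak orders over the objects. They hold exactly and for every market size. The same is true in any market in which the agents agree on a single \emph{cut}, that is, a set of objects that all of them rank above the rest. In a market with $n$ agents and $n$ objects, it is therefore enough that one object is known to be the worst, or that one is known to be the best.

The idea is to use the probability of landing above the cut as a currency. We run the bottleneck procedure of Katta and Sethuraman and let the agents in each bottleneck pay a small fee to the agents outside it. No probability is discarded, so efficiency is retained. We then look at the first round that a lie changes. Either the liar pays a higher fee, or he loses probability on his best remaining objects. No fee can be collected when the bottleneck contains everybody, and this case is settled by the fact that objects come in whole units. The proof is elementary and does not rely on a computer.

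We do not settle the question of Aziz, Luo, and Rizkallah for unrestricted markets with at least as many objects as agents. We do show that a solution for these markets, if there is one, cannot be nearly envy-free.

\section{The Model}

Let $N=\{1,\dots,n\}$ be a set of $n\ge2$ agents and $O$ a finite set of at least $n$ objects. Agent $i$ reports a complete and transitive relation $\pref_i$ on $O$, with strict part $\succ_i$. We list indifference classes from best to worst, as in $\{a,b\},c$. An \emph{upper contour set} of $\pref_i$ is a set of the form $U_i(a)=\{b\in O: b\pref_i a\}$. For a vector $v$ and a set $C$ of indices, we write $v(C)=\sum_{k\in C}v_k$.

A \emph{cut} is a set $A\subseteq O$ with $1\le|A|<n$. The domain $\mathcal R_A$ consists of all relations that strictly prefer every object in $A$ to every object outside $A$. We call $O_1=A$ and $O_2=O\setminus A$ the two \emph{tiers}. Preferences within the tiers are arbitrary.

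By the \emph{market with $n$ agents and $m$ objects}, we mean the model in which agents may report any weak order over $m$ real objects and prefer each of them to remaining unassigned. If $m\ge n$, then $O$ is the set of real objects. If $m<n$, we add $n-m$ null objects, which everybody places in one last indifference class. In this case the real objects form a cut.

\subsection{Assignment Mechanisms}

A \emph{random assignment} is a nonnegative matrix $p\in\mathbb R^{N\times O}$ whose rows sum to $1$ and whose columns sum to at most $1$. Row $p_i$ is the lottery of agent $i$. A \emph{mechanism} maps each preference profile in its domain to a random assignment. It is \emph{anonymous} if renaming the agents permutes the rows accordingly. It is \emph{neutral} if renaming the objects permutes the columns accordingly. On $\mathcal R_A$, neutrality refers to the renamings that preserve $A$, as the others do not preserve the domain.

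\subsection{Efficiency, Strategyproofness, and Envy}

For lotteries $q$ and $q'$, write $q\pref_i^{\sd}q'$ if $q(U)\ge q'(U)$ for all upper contour sets $U$ of $\pref_i$. Write $q\succ_i^{\sd}q'$ if, in addition, one of these inequalities is strict. The latter means that $q$ has higher expected utility than $q'$ for all utility functions consistent with $\pref_i$ (see~\cite{BBEG18}).

\begin{definition}
A mechanism is \emph{efficient} if it never returns an assignment $p$ for which another assignment $q$ satisfies $q_i\pref_i^{\sd}p_i$ for all $i$ and $q_i\succ_i^{\sd}p_i$ for some $i$.
\end{definition}

\begin{definition}
A mechanism is \emph{strategyproof} if no agent $i$ can, by changing only his own report, replace his truthful lottery $p_i$ with a lottery $p'_i$ such that $p'_i\succ_i^{\sd}p_i$.
\end{definition}

\begin{definition}
A mechanism is \emph{weakly envy-free} if its outcomes never satisfy $p_j\succ_i^{\sd}p_i$. For $\eta\ge0$, it is \emph{$\eta$-envy-free} if its outcomes satisfy $p_j(U)\le p_i(U)+\eta$ for all agents $i,j$ and all upper contour sets $U$ of $\pref_i$. The case $\eta=0$ is ordinary \emph{envy-freeness}.
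\end{definition}

\section{The Result}

\begin{theorem}\label{thm:main}
For every cut $A$ and every $\eta>0$, there is an anonymous and neutral mechanism on $\mathcal R_A^N$ that is efficient, strategyproof, weakly envy-free, and $\eta$-envy-free.
\end{theorem}

Taking $A$ to be the set of real objects gives the most important special case.

\begin{corollary}\label{cor:scarce}
In every market with more agents than objects, anonymity, neutrality, efficiency, and strategyproofness are compatible on the domain of all weak orders over the objects.
\end{corollary}

Objects with several copies are covered as long as there are fewer copies in total than agents, because agents can report ties among copies. The next theorem shows that neither the cut nor the condition $\eta>0$ can be removed from Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:dich}
Consider the market with $n\ge3$ agents and $m\ge3$ objects, and let $0\le\eta<1/19$. An efficient, strategyproof, and $\eta$-envy-free mechanism exists if and only if $m<n$ and $\eta>0$.
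\end{theorem}

The new content of Theorem~\ref{thm:dich} is its positive part. The negative parts adapt the argument of Katta and Sethuraman~\cite{KS06}. Both theorems are proved in Section~\ref{sec:proof}.

\subsection{Related Results for Social Choice}

The impossibility of Brandl et al.~\cite{BBEG18} holds for at least four agents and four alternatives, and was found with an SMT solver. Brandt and Lederer~\cite{BL25} gave a proof that is easy to check by hand. Brandt~\cite{Bra26} recently removed neutrality and showed that every efficient and strategyproof rule has a decisive coalition of at most three voters.

A common cut is of no help in voting. An efficient voting rule never selects an alternative below the cut, so the impossibility persists whenever $A$ contains four alternatives. Theorem~\ref{thm:main} thus separates voting from assignment under the same axioms and the same restriction on preferences.

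\subsection{Related Results for Assignment}

Random serial dictatorship is anonymous, neutral, and strategyproof, but not efficient~\cite{BM01}. The extended probabilistic serial rule is efficient and envy-free, but not strategyproof~\cite{KS06}. By Theorem~\ref{thm:dich}, scarcity alone does not remove this defect. Sethuraman and Ye~\cite{SY14} showed that the conflict with envy-freeness persists when agents share a ranking and differ only in their ties.

Sethuraman and Ye also proved that efficiency and equal treatment of equals rule out the strong form of strategyproofness, in which the truthful lottery must stochastically dominate all others. Their proof for four agents only uses profiles with a common worst object. Strategyproofness therefore cannot be replaced by its strong form in Corollary~\ref{cor:scarce}. Tiered domains of strict preferences were studied under the strong form by Liu and Zeng~\cite{LZ19}.

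Our construction draws on two earlier ideas. The bottleneck procedure, which we state in terms of remaining demands, is due to Katta and Sethuraman~\cite{KS06}. Payments made in the allocated goods appear in the partial allocation mechanism of Cole, Gkatzelis, and Goel~\cite{CGG13}, which discards resources to create incentives. We cannot discard anything, so our fees have to be passed on to other agents without giving these agents a reason to lie.

\section{Proving the Result}\label{sec:proof}

We first analyze one bottleneck step and define the mechanism. We then verify the properties in Theorem~\ref{thm:main} and finally prove Theorem~\ref{thm:dich}.

\subsection{Bottlenecks}

Fix a profile. A \emph{state} $(X,d)$ consists of a set $X$ of remaining objects and of \emph{demands} $0<d_i<1$ for $i\in N$, such that $d(N)$ is an integer and $d(N)\le|X|$. Let $S_i$ be the set of most preferred objects of agent $i$ in $X$, called his \emph{class}. For $C\subseteq N$, let $\Gamma(C)=\bigcup_{i\in C}S_i$. The \emph{level} of the state is the smallest $\lambda\ge0$ such that
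\begin{equation}\label{eq:hall}
d(C)-\lambda|C|\le|\Gamma(C)|\qquad\text{for all }C\subseteq N.
\end{equation}
If no demand changes by more than $e$, then the level changes by at most $e$. The state is \emph{regular} if $\lambda<d_i$ for all $i$.

Suppose that $\lambda>0$. Some nonempty set then satisfies \eqref{eq:hall} with equality. Since $C\mapsto|\Gamma(C)|$ is submodular, the sets with equality are closed under union. The largest of them is the \emph{bottleneck} $B$, and we put $Y=\Gamma(B)$. The \emph{residual state} $(X^+,d^+)$ is given by $X^+=X\setminus Y$, by $d_i^+=\lambda$ for $i\in B$, and by $d_i^+=d_i$ for $i\notin B$. If $\lambda=0$, we put $B=Y=\emptyset$.

\begin{lemma}\label{lem:step}
Consider a regular state with level $\lambda>0$.
\begin{enumerate}
\item[(a)] Each $i\in B$ can be allotted the amount $d_i-\lambda$ from $S_i$ in such a way that every object in $Y$ is exactly used up.
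\item[(b)] For every $i\in B$, we have $\Gamma(B\setminus\{i\})=Y$.
\item[(c)] The residual state is a regular state, and its level $\lambda^+$ is less than $\lambda$. The new class of each $j\notin B$ is $S_j\setminus Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:hall}, the equality for $B$, and the fractional version of Hall's theorem. In this allotment, every object in $Y$ is used up while $i$ receives less than one unit in total. Hence every object in $Y$ also lies in the class of another member of $B$, which proves (b).

For (c), note that $d^+(N)=d(N)-|Y|$ is a positive integer that is at most $|X^+|$. By the maximality of $B$, every nonempty set $C$ disjoint from $B$ satisfies
\begin{equation}\label{eq:strict}
d(C)-\lambda|C|<|\Gamma(C)\setminus Y|.
\end{equation}
For $C=\{j\}$, this shows that $S_j\setminus Y$ is nonempty, so it is the new class of $j$. Let $\Gamma^+$ refer to the new classes. For every nonempty $C\subseteq N$,
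\[
d^+(C)-\lambda|C|=d(C\setminus B)-\lambda|C\setminus B|<|\Gamma^+(C)|.
\]
The inequality is trivial if $C\subseteq B$ and follows from \eqref{eq:strict} otherwise. Thus $\lambda^+<\lambda\le d_i^+$ for all $i$.
\end{proof}

\subsection{The Mechanism}

The mechanism maintains one state for each tier. Initially, the state of tier $1$ has objects $O_1$ and all demands equal to $|A|/n$. The state of tier $2$ has objects $O_2$ and all demands equal to $1-|A|/n$. Both states are regular, because the demands within each are equal and all classes are nonempty.

There are $2|O|$ rounds. Odd rounds operate on tier $1$ and even rounds on tier $2$. Round $r$ uses a \emph{fee rate} $\eps_r>0$, which is specified below and does not depend on the profile. If the state of the current tier has level $\lambda=0$, the round is \emph{idle} and nothing happens. Otherwise, the round has two steps.
\begin{enumerate}
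\item \emph{Allotment.} Make an allotment as in Lemma~\ref{lem:step}(a), and replace the state of the current tier with the residual state.
\item \emph{Fees.} If $B=N$, all fees are zero. If $B\ne N$, the fee of agent $i$ is
\[
\varphi_i^r=\begin{cases}\eps_r\lambda&\text{if }i\in B,\\[2pt]
-\eps_r\lambda\,\dfrac{|B|}{n-|B|}&\text{if }i\notin B.\end{cases}
\]
Subtract $\varphi_i^r$ from his demand in tier $1$ and add it to his demand in tier $2$.
\end{enumerate}
Every round that is not idle removes an object, and no tier ever becomes empty. So rounds $2k-1$ and $2k$ are both idle for some $k$, and from then on both levels are zero. In a \emph{final step}, each agent is allotted his remaining demand in each tier from his class in that tier. This is possible by \eqref{eq:hall} with $\lambda=0$.

Whenever several allotments are possible, we take the unique one of minimum Euclidean norm. The mechanism is then anonymous and neutral. For each agent, the amounts already allotted and the two demands always sum to $1$, so the outcome $p$ is a random assignment. Moreover,
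\begin{equation}\label{eq:money}
p_i(A)=\frac{|A|}{n}-\sum_r\varphi_i^r.
\end{equation}
Without fees, the procedure is the extended probabilistic serial rule, run separately on the two tiers.

\paragraph{The fee rates.}
Suppose that $\eps_1,\dots,\eps_{r-1}$ have been fixed and keep both states regular. This determines the run on every profile up to and including the allotment of round $r$. Collect the following numbers over all profiles in $\mathcal R_A^N$: the level of the state on which round $r$ operates, the level of its residual state, and the entries of the allotment matrix of round $r$. Add $0$ and $1$ to this finite collection, and let $\delta_r$ be the smallest positive difference between two of its members. Choose $\eps_r>0$ such that
\[
\eps_r\le\frac{\delta_r}{8n^2},\qquad
\eps_r\le\frac{\eps_{r-1}\delta_{r-1}}{8n^2}\ \text{ if }r\ge2,\qquad
\eps_r\le\frac{\eta}{12n},
\]
and such that both states are still regular states after round $r$ at every profile. The last requirement holds for all small $\eps_r$. Indeed, both states are regular before the fees by Lemma~\ref{lem:step}(c), the fees sum to zero, and the remaining conditions are strict inequalities between continuous functions of the demands.

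Every fee in round $r$ has absolute value at most $n\eps_r$. Let $E_r=\sum_{s\ge r}n\eps_s$. Since $\eps_{s+1}\le\eps_s/2$, we have $E_r\le2n\eps_r$, and hence
\begin{equation}\label{eq:scales}
4E_r<\delta_r,\qquad 2E_{r+1}<\frac{\eps_r\delta_r}{n},\qquad 6E_1\le\eta.
\end{equation}

\begin{example}
Consider four agents, real objects $a,b,c$, and the preferences
\[
{\pref_1}\colon\{a,b\},c\qquad{\pref_2}\colon a,b,c\qquad{\pref_3},{\pref_4}\colon a,c,b.
\]
Without fees, agent $1$ receives $\frac23b+\frac1{12}c$. By reporting $a,b,c$, he obtains $\frac14a+\frac12b$, which stochastically dominates his truthful lottery. Now add the fees. Under truthful reporting, the first bottleneck is $\{2,3,4\}$, at level $\frac5{12}$. Agent $1$ is paid $\frac54\eps_1$, and the later fees are too small to cancel this payment. Under the lie, the only bottleneck is $N$ and no fees are paid. The lie therefore lowers his probability of receiving a real object.
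\end{example}

The next lemma bounds what an agent can expect from the rest of a run.

\begin{lemma}\label{lem:future}
Let $(X,d)$ be the state of a tier at some moment after rounds $1,\dots,r-1$ have been completed. Let $\lambda$ be its level and $S_j$ the class of agent $j$. Then the outcome $p$ satisfies
\[
|p_j(X)-d_j|\le E_r\qquad\text{and}\qquad p_j(S_j)\ge d_j-\lambda-2E_r.
\]
\end{lemma}

\begin{proof}
The amount $p_j(X)$ equals $d_j$, corrected by the fees that are still to come. This gives the first inequality.

For the second, follow the run until $j$ is next in a bottleneck of this tier, or until the final step if that never happens. By Lemma~\ref{lem:step}(c), his class can only shrink during this time, and allotments to other agents do not decrease the difference between his demand and the level. The fees of round $s$ change this difference by at most $2n\eps_s$. At the end of this time, $j$ is allotted exactly this difference from his current class.
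\end{proof}

\subsection{Efficiency}

Divide the objects into groups, in the following order: the sets $Y$ removed from tier $1$, in order of removal; the objects of tier $1$ that reach the final step; the sets $Y$ removed from tier $2$, in order of removal; and the objects of tier $2$ that reach the final step. Give all objects in a group the same price $\pi$, with prices strictly decreasing along this order and equal to $0$ in the last group. Total demand in tier $1$ always equals the number of its remaining objects. Hence every object with a positive price is used up.

Suppose that $p_i(a)>0$. Agent $i$ received $a$ from his class, and this whole class lies in the group of $a$. Every other object that he weakly prefers to $a$ was either removed earlier from the same tier or lies in a higher tier. Thus $b\pref_i a$ implies $\pi(b)\ge\pi(a)$, and $b\succ_i a$ implies $\pi(b)>\pi(a)$.

If $q_i\pref_i^{\sd}p_i$, then $q_i$ arises from $p_i$ by moving probability to weakly preferred objects. If $q_i\succ_i^{\sd}p_i$, some probability moves to a strictly preferred object. An assignment $q$ that violates efficiency would therefore satisfy
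\[
\sum_{i\in N}\sum_{a\in O}\pi(a)q_i(a)>\sum_{i\in N}\sum_{a\in O}\pi(a)p_i(a)=\sum_{a\in O}\pi(a).
\]
This is impossible, as the columns of $q$ sum to at most $1$.

\subsection{Strategyproofness}

The following lemma compares the lottery $p_i$ of a truthful agent $i$ with the lottery $q$ of some agent in a possibly different run. We say that $q$ \emph{agrees} with $p_i$ in a round if both runs remove the same objects in that round, and the two agents are allotted the same total amount and pay the same fee.

\begin{lemma}\label{lem:compare}
If $q$ agrees with $p_i$ in all rounds, then $p_i\pref_i^{\sd}q$. Suppose instead that $q$ agrees with $p_i$ in rounds $1,\dots,r-1$, and let $d,\lambda,B,S_i$ refer to round $r$ of the run that yields $p_i$. Then each of the following conditions implies that $q(U)<p_i(U)$ for some upper contour set $U$ of $\pref_i$.
\begin{enumerate}
\item[(F)] In round $r$, the fee of the recipient of $q$ exceeds $\varphi_i^r$ by at least $\eps_r\delta_r/n$.
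\item[(S)] We have $i\in B$ and $q(S_i)\le d_i-\lambda-\delta_r+2E_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the lotteries agree in all rounds, the two agents also have the same demands in the final step. Both lotteries are then sums of corresponding pieces of equal size. Corresponding pieces are drawn from the same set of remaining objects, and the pieces of $p_i$ are drawn from the best objects for $i$ in that set. Hence $p_i\pref_i^{\sd}q$.

Under (F), equations \eqref{eq:money} and \eqref{eq:scales} give
\[
q(A)-p_i(A)\le-\eps_r\delta_r/n+2E_{r+1}<0,
\]
and $A$ is an upper contour set.

Under (S), let $U=U_i(a)$ for some $a\in S_i$, and let $t$ be the tier of round $r$. Let $w$ be the amount that each of the two agents received from tier $t$ before round $r$. All of this amount lies in $U$ for agent $i$, so $p_i(U\cap O_t)\ge w+d_i-\lambda$. The only objects of $U\cap O_t$ that remain at the start of round $r$ are those in $S_i$, so $q(U\cap O_t)\le w+q(S_i)$. If $t=1$, then $U\subseteq O_t$. If $t=2$, then $U\setminus O_t=A$, and $q(A)\le p_i(A)+2E_r$ by \eqref{eq:money}. In both cases,
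\[
q(U)-p_i(U)\le-\delta_r+4E_r<0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sp}
The mechanism is strategyproof.
\end{lemma}

\begin{proof}
Compare the truthful run with a run in which only agent $i$ changes his report. Primed symbols refer to the second run. If $(\lambda,B,Y)=(\lambda',B',Y')$ in every round, then $p'_i$ agrees with $p_i$ in all rounds, and the lie is not profitable by Lemma~\ref{lem:compare}.

Otherwise, let $r$ be the first round in which the triples differ. Both runs enter round $r$ with the same states, and $p'_i$ agrees with $p_i$ in all earlier rounds. Every agent other than $i$ has the same class in both runs, so $\Gamma'(C)=\Gamma(C)$ whenever $i\notin C$. We show that (F) or (S) holds for $q=p'_i$.

\medskip\noindent\emph{Case 1: $i\notin B$.}
In any run in which $i$ is outside the bottleneck, the triple $(\lambda,B,Y)$ is determined by the inequalities \eqref{eq:hall} for the sets that do not contain $i$. As the triples differ, we must have $i\in B'$.

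If $B\ne\emptyset$, the truthful fee of $i$ is at most $-\eps_r\lambda/n\le-\eps_r\delta_r/n$, while his fee under the lie is nonnegative. So (F) holds.

If $B=\emptyset$, then $\lambda=0$ and the truthful fee is zero. We claim that $B'\ne N$. Otherwise, $n\lambda'=d(N)-|\Gamma'(N)|$ would be a positive integer, whereas \eqref{eq:hall} gives
\[
d(N)-|\Gamma'(N)|\le d_i+d(N\setminus\{i\})-|\Gamma(N\setminus\{i\})|\le d_i<1.
\]
Hence the fee under the lie is $\eps_r\lambda'\ge\eps_r\delta_r$, and (F) holds.

\medskip\noindent\emph{Case 2: $i\in B$ and $\lambda'>\lambda$.}
Sets without $i$ satisfy \eqref{eq:hall} at level $\lambda$, so $i\in B'$. Also, $\lambda'\ge\lambda+\delta_r$. If $B'\ne N$, the fee of $i$ rises from at most $\eps_r\lambda$ to $\eps_r\lambda'$, and (F) holds. If $B'=N$, then Lemma~\ref{lem:step}(b) gives
\[
S_i\subseteq Y=\Gamma(B\setminus\{i\})\subseteq Y'.
\]
So all of $S_i$ is used up in round $r$ of the second run. Thus $p'_i(S_i)\le d_i-\lambda'\le d_i-\lambda-\delta_r$, and (S) holds.

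\medskip\noindent\emph{Case 3: $i\in B$, and either $\lambda'<\lambda$, or $\lambda'=\lambda$ and $B\setminus\{i\}\not\subseteq B'$.}
Consider $j\in B\setminus\{i\}$. If $\lambda'=\lambda$ and $j\in B'$, then $p'_j(S_j)=d_j-\lambda$. In all other cases,
\begin{equation}\label{eq:gain}
p'_j(S_j)\ge d_j-\lambda+\delta_r-2E_r>d_j-\lambda.
\end{equation}
For $\lambda'<\lambda$, this follows by applying Lemma~\ref{lem:future} to the second run at the start of round $r$. For $\lambda'=\lambda$ and $j\notin B'$, apply it to the residual state of the second run. In that state, $j$ has demand $d_j$, his class is contained in $S_j$, and the level is at most $\lambda-\delta_r$ by Lemma~\ref{lem:step}(c).

The set $B\setminus\{i\}$ is nonempty by Lemma~\ref{lem:step}(b), so \eqref{eq:gain} applies to at least one agent. The classes of all members of $B$ lie in $Y$, and $|Y|=d(B)-\lambda|B|$. Therefore
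\[
p'_i(S_i)\le|Y|-\sum_{j\in B\setminus\{i\}}p'_j(S_j)\le d_i-\lambda-\delta_r+2E_r,
\]
which is (S).

\medskip\noindent\emph{Case 4: $i\in B$, $\lambda'=\lambda$, and $B\setminus\{i\}\subseteq B'$.}
By Lemma~\ref{lem:step}(b), we have $S_i\subseteq Y\subseteq Y'$. So everything that $i$ receives from $S_i$ under the lie is allotted in round $r$. Recall that all positive entries of allotments in round $r$ are at least $\delta_r$. In particular, $d_i-\lambda\ge\delta_r$. If $i\notin B'$, or if his allotment under the lie has a positive entry outside $S_i$, then $p'_i(S_i)\le d_i-\lambda-\delta_r$, and (S) holds.

Suppose that neither happens. Then $B\subseteq B'$, and in round $r$ of the second run every member of $B'$ receives only objects from his truthful class. These allotments use up $Y'$, so $Y'\subseteq\Gamma(B')$. Conversely, $\Gamma(B')=Y\cup\Gamma(B'\setminus B)\subseteq Y'$. It follows that
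\[
|\Gamma(B')|=|Y'|=d(B')-\lambda|B'|.
\]
The maximality of $B$ now yields $B'=B$ and $Y'=Y$. This contradicts the choice of $r$.
\end{proof}

\subsection{Envy}

\begin{lemma}\label{lem:envy}
The mechanism is weakly envy-free and $\eta$-envy-free.
\end{lemma}

\begin{proof}
Fix agents $i$ and $j$. They start with the same demands, so $p_j$ agrees with $p_i$ until the first round $r$ in which exactly one of them is in the bottleneck. If there is no such round, then $p_i\pref_i^{\sd}p_j$ by Lemma~\ref{lem:compare}. If $j\in B$ and $i\notin B$, then $j$ pays at least $\eps_r\delta_r$ and $i$ has a negative fee, so (F) holds. If $i\in B$ and $j\notin B$, then $p_j(S_i)=0$, so (S) holds. This proves weak envy-freeness.

For the second claim, we show that
\begin{equation}\label{eq:fair}
p_j(a)>0\quad\text{implies}\quad p_j(U_j(a))\le p_i(U_i(a))+\eta.
\end{equation}
This is an approximate form of the ordinal fairness of Hashimoto et al.~\cite{HHKKU14}. Let $(X,d)$ be the state from which $a$ is allotted to $j$, and let $\lambda$ be its level, where $\lambda=0$ in the final step. For $k\in\{i,j\}$, let $L_k$ be the probability that $k$ receives an object in the tier of $a$ that he ranks strictly below $a$.

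If $\lambda>0$, then $j$ has demand $\lambda$ in the residual state and prefers $a$ to all its objects. So $L_j\ge\lambda-E_1$ by Lemma~\ref{lem:future}, and this is trivial if $\lambda=0$. Agent $i$ weakly prefers the objects in $S_i$, and all his earlier allotments from this tier, to $a$. So Lemma~\ref{lem:future} gives
\[
L_i\le p_i(X)-p_i(S_i)\le\lambda+3E_1.
\]
Finally, $p_i(O_2)$ and $p_j(O_2)$ differ by at most $2E_1$. The probability that $i$ receives an object worse than $a$ thus exceeds the corresponding probability for $j$ by at most $6E_1\le\eta$. This proves \eqref{eq:fair}.

Now let $U$ be an upper contour set of $\pref_i$ with $p_j(U)>0$. Among the objects in $U$ that $j$ receives with positive probability, let $a$ be one that he likes least. Then
\[
p_j(U)\le p_j(U_j(a))\le p_i(U_i(a))+\eta\le p_i(U)+\eta.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

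\subsection{The Limits of Small Envy}

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
If $m<n$ and $\eta>0$, apply Theorem~\ref{thm:main}. In the two remaining cases, assume that an efficient and $\eta$-envy-free mechanism is given. We construct a manipulation.

\medskip\noindent\emph{The case $m\ge n$.}
Choose distinct objects $a,b,c,o_4,\dots,o_n$. Each agent $k\ge4$ ranks $o_k$ first and is indifferent among all other objects. Agents $1,2,3$ rank $a,b,c$ above all other objects and are indifferent among the latter. Efficiency gives $o_k$ to agent $k$ with probability $1$, since everybody else ranks $o_k$ last. It then gives all of $a,b,c$ to agents $1,2,3$.

In profile $R$, agents $1$ and $2$ report $a,b,c$ and agent $3$ reports $a,c,b$. Profile $R'$ differs only in that agent $1$ reports $\{a,b\},c$. Let $p$ and $p'$ be the outcomes. In both profiles, agent $3$ receives none of $b$. Otherwise, agent $1$ or $2$ would hold some of $c$, and an exchange would benefit both sides. Similarly, $p'_1(a)=0$. Otherwise, agent $2$ would hold some of $b$ and could exchange it for $a$ at no loss to agent $1$.

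The set $\{a\}$ is an upper contour set of all three agents in $R$, and of agents $2$ and $3$ in $R'$. By $\eta$-envy-freeness,
\[
p_3(a)\le\frac{1+2\eta}{3}\qquad\text{and}\qquad p'_3(a)\ge\frac{1-\eta}{2}.
\]
In both profiles, $\{a,b\}$ is an upper contour set of agents $1$ and $2$, so their shares of it differ by at most $\eta$. Hence
\begin{align*}
p_1(\{a,b\})&\ge\frac{2-p_3(a)-\eta}{2}\ge\frac{5(1-\eta)}{6},\\
p'_1(\{a,b\})&\le\frac{2-p'_3(a)+\eta}{2}\le\frac{3(1+\eta)}{4}.
\end{align*}
For $\eta<1/19$, the first bound exceeds the second. The other upper contour sets of agent $1$ in $R'$ have probability $1$ under both outcomes. So he can manipulate from $R'$ to $R$.

\medskip\noindent\emph{The case $m<n$ and $\eta=0$.}
All agents rank $a,b,c$ above the other real objects and are indifferent among the latter. In $R$, agents $1,\dots,n-1$ report $a,b,c$ and agent $n$ reports $a,c,b$. In $R'$, agent $1$ reports $\{a,b\},c$ instead.

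By efficiency, all real objects are used up. By envy-freeness, agents who have an upper contour set in common receive equal shares of it. In particular, everybody receives $3/n<1$ from $\{a,b,c\}$, so no agent holds any of these objects entirely. The same exchanges as above show that $p_n(b)=p'_n(b)=p'_1(a)=0$. Thus $p_n(a)=1/n$ and $p'_n(a)=1/(n-1)$, and
\[
p_1(\{a,b\})=\frac{2-\frac1n}{n-1}>\frac{2-\frac1{n-1}}{n-1}=p'_1(\{a,b\}).
\]
The other upper contour sets of agent $1$ in $R'$ are common to all agents, so they have the same probability under both outcomes. Again, he can manipulate from $R'$ to $R$.
\end{proof}

\section{Conclusion}

We have shown that ties do not force a choice among symmetry, efficiency, and strategyproofness when agents outnumber objects or, more generally, agree on one cut. In particular, the impossibility known from voting has no counterpart in these markets. The fees that achieve this are very small, and they exploit the fact that a lie only counts as a manipulation if it helps under every consistent utility function. They do not prevent gains under particular utility functions. We also make no claim that the mechanism runs in polynomial time, since our fee rates are defined by considering all profiles.

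The main remaining question is whether anonymity, efficiency, and strategyproofness are compatible on the unrestricted domain with $n$ agents and $n$ objects. Allowing ties across the cut already brings this question back. With $n+1$ agents and $n$ real objects, suppose that one agent is indifferent among all outcomes, including remaining unassigned. Efficiency leaves him unassigned, and the others face the unrestricted problem. Our results constrain both possible answers. An impossibility proof cannot stay within a domain $\mathcal R_A$, and a mechanism must tolerate envy of at least $1/19$.

\end{document}
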